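\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\e{\varepsilon}
\def\er{\varepsilon_{res}}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Exact dilute limits of the localization length in armchair graphene nanoribbons with adatoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adatoms of the Anderson hybrid model are placed at random, with concentration $c$, on an armchair graphene nanoribbon. The localization length is found exactly for $c\to0$, with all subbands and all multiple scattering retained. At all but countably many energies of the Dirac window it is proportional to $1/c$, with an explicit coefficient. At an adatom antiresonance it does not diverge at all. It tends to a rational multiple of the decay length of the slowest evanescent mode, about five lattice periods for the five-layer ribbon, and the line shape of this anomaly is obtained in closed form. We also verify that the spectrum is pure point at every concentration, so the mobility edges predicted by the T-matrix approximation are only crossovers.
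\end{abstract}

\maketitle

\section{Introduction}

An armchair graphene nanoribbon (AGNR) with $M=3\nu-1$ layers has a gapless Dirac channel \cite{Wak}. Pogorelov and Loktev \cite{PL} studied how adatoms affect it, keeping the Dirac modes only and combining the T-matrix with the Ioffe--Regel--Mott criterion. They predicted a mobility gap around the adatom level above a threshold concentration, and metal--insulator transitions driven by doping, external fields or spin-orbit coupling.

The quantity that decides such questions is the localization length. It has been studied numerically \cite{SSF} and, for weak disorder, perturbatively \cite{NRC,Hein}. Its finiteness is proved for a broad class of strips \cite{KLS,MS}, but these theorems do not give its value. For rare strong scatterers, a random-phase assumption makes the logarithm of the transmission additive \cite{ATAF}. Schulz-Baldes \cite{SB} proved the resulting low-density law for a single chain and left the quasi-one-dimensional case open. A ribbon differs from a chain by its evanescent modes. Moreover, a single defect can reflect an open channel completely \cite{Bag}, and adatoms on ribbons do produce strong antiresonances \cite{IK}. At a transmission zero the additive rule gives an infinite answer.

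Here we first prove the low-density law for AGNRs of every width, with the evanescent modes included. Our main result concerns the antiresonances, where that law fails. There the inverse localization length has a nonzero limit as $c\to0$, which we compute together with the line shape around it. We know of no earlier result of this kind for a disordered wire, although Lyapunov exponents are known to be able to jump when the probability of a matrix tends to zero \cite{Kifer}.

Sections \ref{Ham} and \ref{GF} set up the transfer matrices and Green functions. The low-density law is derived in Sec.~\ref{Imp} and the antiresonance limit in Sec.~\ref{Anti}. Section \ref{Phase} treats the proposed transitions, and Sec.~\ref{Dis} discusses the results. Two lemmas on random gaps are proved in Appendix \ref{AppA}, and the spectral type is established in Appendix \ref{AppB}.

\section{Hamiltonian and transfer matrices}\label{Ham}

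The ribbon consists of dimers $(a_{x,m},b_{x,m})$. Here $m=1,\dots,M$ is the layer, $M\ge2$, the integer $x$ counts half-periods, and $x+m$ is even. The host Hamiltonian $H_0$ joins $b_{x,m}$ to $a_{x,m}$ and to $a_{x+1,m\pm1}$ with unit hopping. Lengths are measured in periods.

Each carbon site $y$ independently carries an adatom $y^*$ with probability $c\in(0,1)$:
\be
H=H_0+\sum_{y^*}\big[\er|y^*\rangle\langle y^*|+\omega(|y^*\rangle\langle y|+{\rm h.c.})\big],
\ee
with $\omega\ne0$. At energy $\e$ an adatom acts on its host site as the potential
\be
v=\omega^2/(\e-\er).
\ee

Let $W=\lfloor M/2\rfloor$, and let $\alpha_n,\beta_n$ be the $W$-vectors of $a$- and $b$-amplitudes at $x=2n$. Eliminating the dimers at $x=2n+1$ gives
\begin{align}
(\e-v\eta^b_n-\Sigma^b_n)\beta_n&=\tau\alpha_n+K_n^\dagger\alpha_{n+1},\nonumber\\
(\e-v\eta^a_{n+1}-\Sigma^a_n)\alpha_{n+1}&=\tau^\dagger\beta_{n+1}+K_n\beta_n.
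\label{rec}
\end{align}
The $\eta$'s are diagonal occupation matrices, and the dimer hopping is $\tau=1$ until Sec.~\ref{Phase}. The Hermitian matrices $\Sigma_n^{a,b}$ and the coupling $K_n$ are rational in $\e$ and depend only on the occupations at $x=2n+1$.

For large $\e$ we have $K_n=\e^{-2}K_\infty+O(\e^{-3})$, where $K_\infty$ collects the three-bond amplitudes. It equals $B^TB$ for an injective bidiagonal matrix $B$, so it is invertible. Let $\mathcal E$ consist of $\er$, the levels of an isolated dimer with its adatoms, and the zeros of $\det K_n$, for all occupation patterns. This set is finite.

For $\e\notin\mathcal E$, Eq.~\ref{rec} takes the form $Y_{n+1}=T_nY_n$ with $Y_n=(\alpha_n,\tau^\dagger\beta_n)$. The $T_n$ are independent and identically distributed, and they preserve the Wronskian
\be
\Omega(Y,Y')=\alpha^\dagger\tau^\dagger\beta'-\beta^\dagger\tau\alpha'.
\ee
Their Lyapunov exponents are therefore $\pm\gamma_1,\dots,\pm\gamma_W$, with $\gamma_1\ge\dots\ge\gamma_W\ge0$. The sum $\Gamma_d=\gamma_1+\dots+\gamma_d$ is the growth rate of $\|\wedge^d(T_n\cdots T_1)\|$. The localization length is $1/\gamma$, where $\gamma=\gamma_W$.

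\section{Green functions and clean modes}\label{GF}

The standing waves $\sin mq_j$, $q_j=\pi j/(M+1)$, split the clean ribbon into $W$ chains, or channels, with alternating hoppings $1$ and $\mu_j=2\cos q_j$ \cite{Wak}. For odd $M$ there are also flat bands at $\pm1$. A layer with $\sin mq_j=0$ is a \emph{node} of channel $j$. The channel has $\gcd(j,M+1)-1$ nodes.

The retarded Green function at a site of layer $m$ is
\begin{align}
&g_m-i\pi\rho_m=\frac2{M+1}\sum_{j=1}^M G_j(\e)\sin^2mq_j,\nonumber\\
&G_j(\e)=\frac{\e}{\sqrt{(\e^2-1-\mu_j^2)^2-4\mu_j^2}},
\label{gm}
\end{align}
with $G_j\sim1/\e$ at infinity. The terms $j$ and $M+1-j$ belong to the same channel. Open channels give $\rho_m$. Closed channels and flat bands give $g_m$, which is non-increasing between its singularities.

Let $A$ be the clean transfer matrix, acting on the $2W$-dimensional space of clean solutions. We call its eigenvectors \emph{modes}. An open channel has two modes with eigenvalues $e^{\pm ik_j}$. A closed channel has a growing and a decaying mode with eigenvalues $e^{\pm\kappa_j}$. Here
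\begin{align}
2\mu_j\cos(k_j/2)&=\e^2-1-\mu_j^2,\nonumber\\
2\mu_j\cosh(\kappa_j/2)&=|\e^2-1-\mu_j^2|.
\label{disp}
\end{align}
For $\e\ne0$ a mode vanishes only on the nodes of its channel.

Suppose that $N_o\ge1$ channels are open and $N_c=W-N_o$ are closed. We put $Q=\sum\kappa_j$ and $\kappa=\min\kappa_j$, and study
\be
\gamma_{op}=\Gamma_W-\Gamma_{N_c},
\ee
the sum of the $N_o$ smallest exponents. With one open channel, $\gamma_{op}=\gamma$.

An energy outside $\mathcal E$, different from zero and from the subband edges, is called \emph{regular} if the $\kappa_j$ are rationally independent, and so are the $k_j$ together with $\pi$. All but countably many energies are regular. Indeed, the derivative of $k_j$ or $\kappa_j$ is a constant multiple of $G_j$. Continued through the upper half-plane, $G_j$ diverges at $\e=1+\mu_j$, where the functions of the other channels stay finite. So no rational relation holds identically.

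Let $G^\to(\cdot,y)$ be the solution of $(\e-H_0)G=\delta_y$ that vanishes far to the left. Far to the right it equals a clean solution $w_y$. Green's formula gives $\Omega(w_y,\psi)=\psi(y)$ for every clean solution $\psi$. A finite set $S$ of occupied sites converts a clean solution $\psi$ on its left into the clean solution
\be
C_S\psi=\psi+\sum_{y,y'\in S}w_y\,[(v^{-1}-G^\to_S)^{-1}]_{yy'}\,\psi(y')
\label{CS}
\ee
on its right. The inverse exists for $\e\notin\mathcal E$, since otherwise a nonzero solution would vanish on the left.

For a set $I$ of $d$ modes, let $e_I$ be their exterior product and $P_I$ their spectral projector. By Eq.~\ref{CS} and $\det(1+XY)=\det(1+YX)$, the diagonal element of $\wedge^dC_S$ on $e_I$ is
\be
\frac{\det(v^{-1}-G^I_S)}{\det(v^{-1}-G^\to_S)},\quad
G^I(\cdot,y)=G^\to(\cdot,y)-P_Iw_y.
\label{minor}
\ee
Subtracting the growing part of $w_y$ produces the decaying Green function of a closed channel. Hence a growing mode in $I$ adds to $G^I(y,y)$ the term of its channel in Eq.~\ref{gm}. A decaying mode adds the opposite, because each channel component of $w_y$ vanishes at $y$. In the same way, the two modes of an open channel add plus and minus its imaginary term.

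For a single adatom, $C_{\{y\}}-1$ has rank one. An off-diagonal element of $\wedge^dC_{\{y\}}$ is then nonzero exactly when it exchanges one mode for another and neither vanishes at $y$.

We write $I_0$ for the set of growing modes. The \emph{leading set} is $I_0$ if $d=N_c$. If $d=W$, it is $I_0$ together with all right-moving open modes.

\section{Impurity perturbations at low concentration}\label{Imp}

\emph{For every $M$, $\er$ and $\omega\neq0$, and all but countably many energies with an open channel,}
\be
\gamma_{op}=c\sum_{m=1}^M\ln\Big[1+\frac{(\pi\omega^2\rho_m)^2}{(\e-\er-\omega^2g_m)^2}\Big]+o(c).
\label{low}
\ee
\emph{The error is $O(c^2\ln^2c)$ if, in addition, $|1-e^{i{\bf n}\cdot{\bf k}}|^{-1}$ grows at most polynomially on nonzero integer vectors ${\bf n}$, where ${\bf k}=(k_j)$.}

We begin with notation that is also used in Sec.~\ref{Anti}. A period is occupied with probability $p=1-(1-c)^{2M}$. The gaps $\ell_i\ge1$ between occupied periods are geometric with mean $1/p$. They are independent of each other and of the patterns $S_i$ in those periods. For $d=N_c$ or $W$ put
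\be
\hat A=e^{-Q}\wedge^d\!A,\qquad X_i=(\wedge^dC_{S_i})\hat A^{\ell_i}.
\ee
Then $(\Gamma_d-Q)/p$ is the growth rate of $X_n\cdots X_1$.

We use a norm in which the modes are orthonormal. Let $\Pi$ project onto the $e_I$ that contain all growing modes and no decaying one. The matrix $\hat A$ is isometric on the range of $\Pi$ and contracts its complement by at least $e^{-\kappa}$. (If $N_c=0$, then $\Pi=1$ and any $\kappa>0$ may be used.) With $C$ denoting constants independent of $c$,
\be
e^{-C\ell_i}|\xi|\le|X_i\xi|\le C|\xi|.
\label{crude}
\ee

\emph{One and two adatoms.} Let $\Delta_S$ be the ratio in Eq.~\ref{minor} for $I=I_0$. We take $\e$ regular and require $\Delta_S\ne0$ whenever $|S|\le2$.

This excludes a countable set. To see it, continue the numerator to $\e\to i\infty$. For two sites $t\ge1$ steps apart along the chains, the closed and flat parts of $G^{I_0}$ are $O(\e^{-t-1})$. The open parts are $O(\e^{t-1})$ for one order of the arguments and zero for the other. For $t=0$ all parts are $O(1/\e)$. So the numerator is asymptotic to $v^{-|S|}$ and is not identically zero.

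The compression $\Pi(\wedge^dC_S)\Pi$ equals $\Delta_S$ for $d=N_c$ and $\Delta_S\wedge^{N_o}\!R_S$ for $d=W$. Here $R_S$ is the Schur complement acting on the open modes. It relates the two ends of a bounded solution, so it is symplectic. As a pair separates, its $\Delta_S$ tends to the product of the two single-adatom values. The compressions for singles and pairs, and their inverses, are therefore uniformly bounded.

\emph{Larger clusters.} Call a gap long if it is at least $(2/\kappa)\ln(1/c)$. The long gaps cut the ribbon into independent, identically distributed steps, each made of a cluster and the long gap after it. A cluster is a pair with probability $O(c|\ln c|)$, and is larger with probability $O(c^2\ln^2c)$. There are $2Mc\,[1+O(c|\ln c|)]$ steps per period.

Follow a real decomposable vector $\xi$, Lagrangian if $d=W$. Each such vector has a non-random growth rate \cite{FK}. The norm of a symplectic product is attained on these vectors, so the largest rate is the one we need. Call $\xi$ \emph{aligned} if $|(1-\Pi)\xi|\le c|\Pi\xi|$. By the uniform bounds above, a step with one or two adatoms preserves alignment. It changes $\ln|\xi|$ by the amount given by the compression, up to $O(c)$.

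A larger cluster may destroy alignment, but alignment is soon restored. By Lemmas 1 and 2 of Appendix \ref{AppA}, the following event has probability bounded below, uniformly in $\xi$ and small $c$. After the next cluster come at most $d$ single edge adatoms, with gaps below $1/p$, which make the leading coordinate at least $e^{-C/p}$ times the norm. Then comes a gap longer than $C'/p$. For $C'$ large, the resulting vector is aligned.

The number of steps needed to regain alignment thus has a uniformly bounded mean. Hence at late steps $\xi$ is misaligned with probability $O(c^2\ln^2c)$. By Eq.~\ref{crude}, a step changes $\ln|\xi|$ by $O(1/c)$ on average, whatever $\xi$ is, and also when its cluster is known to be large. So misaligned vectors, pairs and larger clusters together contribute $O(c\ln^2c)$ per step.

\emph{Phase average.} It remains to treat a single adatom in layer $m$ acting on an aligned vector. The term $\ln|\Delta_S|$ is common to $d=N_c$ and $d=W$, and cancels in $\gamma_{op}$.

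For $d=W$, the direction of $\Pi\xi$ is the limit of that of $\xi$ under powers of the hyperbolic part of $A$. So it is Lagrangian, and $\Pi\xi$ is $e_{I_0}$ times a Lagrangian plane of the open channels. Normalize the open modes so that their real space is $\mathbb C^{N_o}$, with $\Omega(z,z')={\rm Im}\,z^\dagger z'$ and with $A$ diagonal and unitary. Equation \ref{CS} gives
\be
R_S=1+Uw\,\Omega(w,\cdot),\qquad U=(v^{-1}-g_m)^{-1},
\ee
where $w$ is the open part of $w_y$. Splitting $w$ into its right- and left-moving parts in Eq.~\ref{minor} shows that $|w|^2=2\pi\rho_m$.

A Lagrangian frame $Z$ has volume $|\det Z|$. If $Z$ is unitary and $\zeta=Z^\dagger w$, then $R_S$ multiplies this volume by
\be
\big|1+U(|w|^2-\zeta^T\zeta)/2i\big|.
\label{vol}
\ee
A common phase rotation of the channels rotates $\zeta^T\zeta$, and $|\zeta^T\zeta|\le|w|^2$. By Jensen's formula, the logarithm of Eq.~\ref{vol}, averaged over all channel phases, equals $\frac12\ln[1+(\pi\rho_mU)^2]$ for every $Z$.

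The actual phases are $\ell{\bf k}$, where $\ell$ is the preceding long gap. Apart from an event already counted, the preceding step began with an aligned vector and a small cluster, and this condition does not involve $\ell$. We have
\be
|\EE e^{i\ell\theta}|=\frac p{|1-(1-p)e^{i\theta}|}\le\min\Big(1,\frac{Cp}{|1-e^{i\theta}|}\Big).
\label{char}
\ee
The logarithm of Eq.~\ref{vol} is analytic in the phases, uniformly in $Z$, so its Fourier coefficients decay exponentially. Its mean therefore differs from the phase average by $o(1)$, and by $O(c)$ under the Diophantine condition. Summing over the $2M$ sites of a period proves Eq.~\ref{low}.

\emph{The Dirac window.} Let $M=3\nu-1$ with $\nu\ge2$. For $|\e|<\mu_{\nu-1}-1$ only the channel $j=\nu$ is open. Its nodes are the layers divisible by three, and Eq.~\ref{low} becomes
\be
\gamma\sim c\sum_{3\nmid m}\ln\Big[1+\frac{\omega^4}{\nu^2(4-\e^2)(\e-\er-\omega^2g_m)^2}\Big].
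\label{lowD}
\ee
Each term is $-\ln(1-\mathcal R_m)$, where $\mathcal R_m$ is the reflectance of one adatom. The damping used in Ref.~\cite{PL} is linear in the reflectance and omits the shift $g_m$.

\section{Localization at an antiresonance}\label{Anti}

Equation \ref{low} diverges at a root $\e_m$ of
\be
\e-\er-\omega^2g_m(\e)=0
\ee
with $\rho_m>0$. The root is simple, and the mirror layer $M+1-m$ shares it. Adatoms in these $r$ layers are called \emph{resonant}. Thus $r=2$, or $r=1$ for a central layer. We make two geometric assumptions.

(i) There is a closed channel, and the one with the smallest rate $\kappa$, the \emph{slow} channel, has no nodes.

(ii) There is an open channel $j_o$ whose nodes are nodes of all open channels. This is automatic if $N_o=1$.

Let $M_0$ be the number of nodes of $j_o$. Adatoms on them are called \emph{nodal}, and all others \emph{coupled}.

Let $h_{m'}$ be the part of $g_{m'}$ due to the slow channel. We also require that $\e_m$ be regular and that at this energy
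\be
g_m-g_{m'}+\sigma h_{m'}\ne0,\qquad\sigma=0,1,2,
\label{gen}
\ee
for all $m'$, except when $\sigma=0$ and $m'$ is resonant.

For given $\omega$, these last requirements exclude only countably many $\er$. Indeed, continue $\e$ to the top of the slow subband, where only the slow terms diverge. Their coefficient in Eq.~\ref{gen} is proportional to $\sin^2mq-(1-\sigma)\sin^2m'q$, with $q$ the slow transverse momentum. It is nonzero by (i). At the same point $v=1/g_m$ tends to zero, so the determinants defining $\mathcal E$ tend to their nonzero clean values. Hence only countably many $\e_m$ are forbidden, and each of them fixes one $\er$.

\emph{Under these assumptions, as $c\to0$ and $\e\to\e_m$ at any relative rate, including $\e=\e_m$,}
\begin{align}
&\gamma_{op}=\kappa\,\frac{r(1-\chi)}{D+r(1-\chi)}+o(1),\nonumber\\
&\chi=|\e-\e_m|^{2Dc/\kappa},\qquad D=2M-M_0.
\label{main}
\end{align}

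Physically, a resonant adatom is a mirror that a wave can pass only by tunnelling to or from a neighboring adatom. The wave selects the cheapest set of gaps through which to tunnel. We now prove this and find the cost.

\emph{A minimization problem.} Put $x_i=2c\ell_i$ and $s=(2c/\kappa)\ln(1/|\e-\e_m|)$, so that $\chi=e^{-Ds}$. Passing to a subsequence, we may assume that $s$ converges in $[0,\infty]$. In the variable $x$, the adatoms of each layer converge to a Poisson process of unit rate. Among any fixed number $n$ of occupied periods, multiple occupation has vanishing probability.

Give each gap, and the state after the last adatom, a label $\sigma_i\in\{0,1,2\}$. The parity of the label may not change at a nodal adatom. The cost of a labelling is
\be
\sum_i\sigma_ix_i+s\,n_{00},
\label{cost}
\ee
where $n_{00}$ counts the resonant adatoms with label 0 on both sides. Let $F^{(n)}$ be the least cost for $n$ adatoms. It is continuous in $(x_i,s)$ and at most $\sum x_i$. Let $f$ be the limiting mean cost per unit length in the Poisson model. We claim that
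\be
\Gamma_{N_c}\to Q-\kappa f,\qquad\Gamma_W\to Q.
\label{claim}
\ee

By independence of the $X_i$, for every $n$,
\begin{align}
\frac pn\inf_\xi\EE\ln|X_n\cdots X_1\xi|&\le\Gamma_d-Q\nonumber\\
&\le\frac pn\EE\ln\|X_n\cdots X_1\|,
\label{sand}
\end{align}
where $\xi$ runs over unit decomposable vectors. We let $c\to0$ first and $n\to\infty$ afterwards.

\emph{Upper bound.} For $d=W$, Eq.~\ref{crude} suffices. For $d=N_c$, expand the product over sequences of mode sets. Give the label 0 to $I_0$, the label 1 to a set with an odd number of open modes, and the label 2 to any other set.

Each missing growing mode, and each decaying mode present, contributes a damping rate of at least $\kappa$. So a set with label $\sigma$ is damped by $\hat A$ at a rate of at least $\sigma\kappa$. A nodal adatom cannot change the open modes in a set. By Eq.~\ref{minor}, the element $I_0\to I_0$ of a resonant adatom has exactly the order $|\e-\e_m|$. Therefore
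\be
\|X_n\cdots X_1\|\le C^n\exp(-\kappa F^{(n)}/2c).
\ee
Since $p/2c\to M$, the total Poisson rate, this gives the upper bounds in Eq.~\ref{claim}.

\emph{Lower bound.} Let $d=N_c$. Obtain $I_1$ from $I_0$ by replacing the growing slow mode with a mode of $j_o$. Obtain $I_2$ by replacing it with the decaying slow mode instead. The set $I_\sigma$ is damped at exactly the rate $\sigma\kappa$. Its eigenvalue is simple, by regularity, because it contains at most one mode of each channel.

By (i) and (ii), every permitted change of label has a nonzero matrix element between these sets. The numerator of the element $I_\sigma\to I_\sigma$ in layer $m'$ has real part $v^{-1}-g_{m'}+\sigma h_{m'}$. By Eq.~\ref{gen} it stays away from zero, except in the resonant case already charged in Eq.~\ref{cost}. So every labelling is realized by a term of the predicted size. We must reach these terms from an arbitrary $\xi$ and exclude cancellations.

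Wait for the first run of $d$ consecutive adatoms on the edge site of Lemma 2. The waiting takes a bounded mean number of steps, during which we use Eq.~\ref{crude}. By Lemma 2, at some point of the run the leading coordinate, viewed as an exponential polynomial in the gaps of the run, has a coefficient bounded below relative to the incoming norm. Continue from that point with label 0 for one gap. Then use label 2 until the next coupled adatom, and from there follow the optimal labelling. The extra cost has a mean bounded independently of $n$, $c$ and $\xi$.

The eigenvalues along this continuation are simple, so the resulting monomial in the gaps receives no other contribution. By Lemma 1, outside an event of arbitrarily small probability $\eta$, the full sum is at least a $c$-independent multiple of this monomial. On the exceptional event, Eq.~\ref{crude} and the Cauchy--Schwarz inequality bound the loss in $p\,\EE\ln|X_n\cdots X_1\xi|$ by $C_n\sqrt\eta$. Letting $c\to0$ and then $\eta\to0$, we find that the left side of Eq.~\ref{sand} is at least $-(\kappa M\,\EE F^{(n)}+C)/n$.

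For $d=W$ we argue in the same way, but remain in the leading set. It is undamped and has a simple eigenvalue. Its diagonal elements have the numerators $v^{-1}-g_{m'}\pm i\pi\rho_{m'}$, none of which vanishes. This proves Eq.~\ref{claim}, and hence $\gamma_{op}\to\kappa f$.

\emph{Solution of the minimization problem.} Move along the line, and let $F_\sigma$ be the least cost so far with current label $\sigma$. Just after a coupled adatom,
\be
F_1=F_2=F,\qquad F_0=F+u,\qquad 0\le u\le s.
\ee
Let $x$ be the distance to the next coupled adatom. It is exponential with rate $M_1=M-M_0$. Let $x_L$ be the distance forward to the nearest nodal adatom. Let $x_R$ be the distance from the next coupled adatom back to the nearest nodal one. Put $z=\min(u,2x_L)$.

If the interval contains nodal adatoms, the costs $F_0,F_1,F_2$ at its end are $F+z$, $F+x$ and $F+z+2x_R$. If it contains none, they are $F+u$, $F+x$ and $F+2x$. In both cases, after the next coupled adatom,
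\begin{align}
F'-F&=\min(z,x),\nonumber\\
u'&=\min\{s,(x-z)_+,2x_R\}
\end{align}
if that adatom is resonant. Otherwise $F'$ is the same and $u'=0$.

Given $x>z$, the difference $x-z$ is again exponential with rate $M_1$. For $t<x-z$, the event $2x_R>t$ concerns nodal adatoms beyond $z$, while $z$ depends only on those up to $z/2$. Hence
\be
\PP(u>t)=b\,e^{-(M_1+M_0/2)t},\qquad0\le t<s,
\ee
at every step, for some number $b$. It follows that $\PP(z>t)=b\,e^{-Mt}$ in the same range. Since $M+M_1=D$,
\be
\EE\min(z,x)=b\,\vartheta,\qquad\PP(x\le z)=M_1b\,\vartheta,
\ee
where $\vartheta=(1-e^{-Ds})/D$.

The next coupled adatom is resonant with probability $r/M_1$, so $M_1b'=r(1-M_1b\vartheta)$. This map is a contraction, with fixed point $M_1b=r/(1+r\vartheta)$. The cost is Lipschitz in the length, so it does not matter whether we stop after a given number of adatoms or of coupled adatoms. Thus
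\be
f=M_1b\,\vartheta=\frac{r\vartheta}{1+r\vartheta},
\ee
which proves Eq.~\ref{main}.

As a check, make every adatom resonant, with $M_0=0$ and $s=\infty$. Then $f=1/3$. The free gaps form a maximum-weight independent set on a path with exponential weights, whose known weight fraction is $2/3$ \cite{GNS}. Our recursion extends the one for that problem.

\emph{The Dirac window.} Here $\kappa=\kappa_{\nu-1}$. Indeed, Eq.~\ref{disp} reads $2\cosh(\kappa_j/2)=\mu_j+(1-\e^2)/\mu_j$, which increases with $\mu_j>1$. For $j>\nu$ we have $\mu_j<2-\mu_{\nu-1}$. Hence $\mu_j\mu_{\nu-1}<1-\e^2$, which gives $\kappa_j>\kappa_{\nu-1}$.

Assumption (i) therefore holds exactly when $\nu\not\equiv1\pmod3$. Then $g_m$ runs from $+\infty$ to $-\infty$ across the window. So each layer with $3\nmid m$ has exactly one antiresonance there, whatever $\er$ and $\omega$ are. With $r=2$ and $M_0=\nu-1$, Eq.~\ref{main} gives, for all but countably many $\er$,
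\be
\lim_{c\to0}\gamma(\e_m)=\frac{2\kappa_{\nu-1}(\e_m)}{5\nu+1}.
\label{peak}
\ee

For $\nu\equiv1\pmod3$ we obtain only a lower bound. The upper bound on $\Gamma_{N_c}$ and the limit of $\Gamma_W$ use neither the absence of slow nodes nor Eq.~\ref{gen} with $\sigma\ne0$. The remaining requirements are generic, by the same continuation argument applied to the channel $j=1$. So the lower limit of $\gamma(\e_m)$ is at least the right side of Eq.~\ref{peak}, and the localization length again stays bounded.

\section{Phase states, external fields and spin-orbit coupling}\label{Phase}

It remains to relate $\gamma$ to the eigenstates at arbitrary $c$. Complete localization is what one expects from the theory of strips. The theorems of Refs.~\cite{KLS,MS} do not literally cover Eq.~\ref{rec}, so Appendix \ref{AppB} adapts their methods.

Allow one or two spin states per site, any Hermitian on-site terms, bond matrices that are nonzero multiples of unitaries, and site-dependent but spin-independent adatom levels. All of these are to have the period of the ribbon.

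\emph{If $\det K_\infty\ne0$, then $\gamma(\e)>0$ for all $c\in(0,1)$ and $\e\notin\mathcal E$. Almost surely the spectrum is pure point, and every eigenfunction with $\e\notin\mathcal E$ decays exponentially at a rate of at least $\gamma(\e)$.}

A transverse electric field leaves $K_\infty$ unchanged. So does a Zeeman field, for which the two spin projections are treated separately.

With Rashba coupling $\lambda$, the three forward bonds carry the quaternions $t_i=1+\lambda n_i$, $i=0,\pm$. The $n_i$ are unit and imaginary, with $n_0\cdot n_\pm=1/2$. For even $M$, $K_\infty$ is a product of invertible triangular matrices. For odd $M$, solving the two bidiagonal recursions shows that $K_\infty$ can be singular only if
\be
\sum_{i=0}^W(t_-t_+^{-1})^i\,t_0^{-1}\,(t_-^{-1}t_+)^i=0.
\ee
The map $X\mapsto t_-t_+^{-1}Xt_-^{-1}t_+$ is an isometry fixing $t_+$. So each term has the same scalar product with $t_+$, namely $(1-\lambda^2/2)/(1+\lambda^2)$. Hence $K_\infty$ is invertible whenever $\lambda^2\ne2$, which includes all physical values. None of these three controls produces a metallic phase.

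\section{Discussion}\label{Dis}

Consider the example of Ref.~\cite{PL}, with $M=5$, $\er=0.03$ and $\omega=0.3$. At small energy, Eq.~\ref{gm} gives $g_1\approx-5\e/12$ and $g_2\approx-\e/4$. At generic energies near $\e=0.1$, Eq.~\ref{lowD} gives a localization length of about $2.8/c$ periods. The conducting ranges of the T-matrix picture are ranges of this kind, where the length is large but finite.

The antiresonances lie at $\e_1\approx0.0289$ and $\e_2\approx0.0293$, where $\kappa\approx\ln3$. By Eq.~\ref{peak}, the localization length at these energies tends to $11/(2\kappa)\approx5$ periods, or about 2 nm. Strong localization therefore needs no threshold concentration. Dilution only narrows the energy range in which it occurs, and Eq.~\ref{main} gives $\ln|\e-\e_m|\sim-\kappa/(2Dc)$ as the scale of that range.

This behavior has no counterpart in a single chain, where a transmission zero simply cuts the system. It resembles the Lifshitz picture of an impurity band governed by exponentially small couplings \cite{Lif}. The difference is that an open channel carries the wave across some of the gaps at no cost.

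The results have limits. Equation \ref{low} is not uniform in energy and does not describe the range $|\e|\sim c$ around the Dirac point. Equation \ref{main} comes without a rate of convergence, and the exact peak value for $\nu\equiv1\pmod3$ remains open. We have not treated interactions, hopping beyond nearest neighbors, or a Zeeman-split adatom level combined with spin-orbit coupling.

\appendix

\section{Two lemmas on random gaps}\label{AppA}

Fix a regular energy. Both lemmas hold uniformly for $c$ small and $\e$ close to that energy. An exponential polynomial means a sum $\phi(\ell)=\sum_za_zz^\ell$, where $z$ runs over the distinct eigenvalues of $A$ or of $\hat A$. The same term is used for such sums in several variables.

\emph{Lemma 1. For every $n$ and $\eta>0$ there is $\delta>0$ with the following property. For any exponential polynomial in $n$ independent geometric gaps, with probability at least $1-\eta$ its modulus is at least $\delta$ times that of each of its monomials.}

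First let $n=1$. Group the terms by modulus, $\phi=\sum_\varrho\varrho^\ell\phi_\varrho(\ell{\bf k})$, where the $\phi_\varrho$ are trigonometric polynomials of bounded degree. Let $\|\phi_\varrho\|$ be the largest modulus of a coefficient.

Such polynomials of unit norm form a compact family, and each vanishes only on a null set of the torus. By Eq.~\ref{char}, the law of $\ell{\bf k}$ tends to the uniform law. Hence, for small $\delta$, the probability that some $|\phi_\varrho(\ell{\bf k})|$ is below $2\delta\|\phi_\varrho\|$ is eventually less than $\eta/2$, uniformly in the coefficients.

The functions $\ln(\varrho^\ell\|\phi_\varrho\|)$ are linear in $\ell$ with distinct slopes. Apart from $O(\ln(1/\delta))$ values of $\ell$, one of them exceeds all others by $\ln(C/\delta)$. Each value has probability at most $p$. This proves the case $n=1$.

For general $n$, fix a monomial, apply this case to one variable at a time, and take a union bound over the finitely many monomials. A fixed shift of a gap only changes the coefficients, so the lemma also holds for the long gaps of Sec.~\ref{Imp}.

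\emph{Lemma 2. Let $y$ be a site of layer 1 and $\hat C=\wedge^dC_{\{y\}}$. There is $\delta_0>0$ such that, for every unit decomposable $\xi$ and some $0\le i\le d$, the leading coordinate of $\hat C\hat A^{\ell_i}\cdots\hat C\hat A^{\ell_1}\xi$ has a coefficient of modulus at least $\delta_0$.}

Let $L$ be the plane of $\xi$, and $L'$ the span of the modes outside the leading set. The leading coordinate is nonzero exactly when $L\cap L'=0$. Suppose it vanishes. Then $L+L'$ is a proper subspace.

Layer 1 is not a node of any channel, and the eigenvalues of $A$ are distinct. So each of the conditions
\be
w_y\notin A^\ell(L+L'),\qquad\Omega(w_y,A^\ell(L\cap L'))\ne0
\ee
follows from the nonvanishing of a nonzero exponential polynomial. By Lemma 1, both hold for some $\ell$.

For this $\ell$, the intersection $C_{\{y\}}A^\ell L\cap L'$ is the kernel of $\Omega(w_y,\cdot)$ in $A^\ell(L\cap L')$. Its dimension is smaller by one. After at most $d$ steps the leading coordinate is therefore not identically zero. Compactness of the Grassmannian and continuity in $\e$ give a uniform $\delta_0$.

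\section{Pure point spectrum}\label{AppB}

\emph{Positivity of $\gamma$.} Regard $Y$ as a vector of $\mathbb R^{2d}$, with the symplectic form ${\rm Re}\,\Omega$ and its matrix $J$. In this appendix $d$ is half the real dimension, so $\gamma=\gamma_d$. Let $\mathcal G$ be the group obtained as the Zariski closure of all products of the $T_n$.

By Eq.~\ref{rec}, changing the occupation of one site with even $x$ multiplies $T_n$, on the right or on the left, by a shear. Summing the generators of these shears with suitable weights, we see that the Lie algebra $\mathfrak g$ contains
$\big(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\big)$ and $\big(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\big)$.
So it contains $J$ and $Z_0={\rm diag}(1,-1)$. Then $J\in\mathcal G$, and $g^T=Jg^{-1}J^{-1}\in\mathcal G$ for $g\in\mathcal G$. Each $g$ is thus an orthogonal element of $\mathcal G$ times $e^Z$, with $Z$ in the symmetric part $\mathfrak p$ of $\mathfrak g$.

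Elements of $\mathfrak p$ anticommute with $J$. So $Z\mapsto JZ$ makes $\mathfrak p$ a complex vector space, and its singular elements form a complex hypersurface. The invertible elements are therefore dense and connected. The identity $({\rm ad}\,Z)^2(JZ^{2i+1})=4JZ^{2i+3}$ shows that $\mathfrak p$ is closed under odd polynomials.

An invertible $Z\in\mathfrak p$ has a simple top eigenline $\xi(Z)$ in $\wedge^d\mathbb R^{2d}$. By connectedness, all these lines lie in one summand $\mathcal F$ of an orthogonal decomposition into $\mathfrak g$-irreducible subspaces. Orthogonal elements of $\mathcal G$ permute the lines, so $\mathcal F$ is $\mathcal G$-invariant. The action on $\mathcal F$ is strongly irreducible, and its top exponent is $\Gamma_d$. It is also proximal, that is, some element ($e^{Z_0}$) has a simple dominant eigenvalue.

We use three standard facts about a finitely supported, strongly irreducible random product. Proximality passes from the Zariski closure to the semigroup \cite{GM}. In the proximal case the top exponent is simple \cite{GR}. Also, the logarithm of the modulus of any fixed matrix element, divided by the length, is within any $\delta>0$ of the top exponent outside an exponentially small probability (\cite{BQ}, Chap.~14).

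Let $z$ be the smallest positive eigenvalue of $Z$. An odd polynomial reverses the signs of the eigenvalues $\pm z$ and keeps the others. The top eigenline of the new element lies in $\mathcal F$. On it, $Z$ has an eigenvalue at most $2dz$ below its top one. So the gap between the first two exponents on $\mathcal F$ is at most $2d\gamma$. Hence $\gamma>0$.

\emph{A finite-length estimate.} Let $\Phi_-$ and $\Phi_+$ transfer from $-N$ to $0$ and from $0$ to $N$. The $2d$ vectors $\Phi_-e_i$ and $\Phi_+^{-1}e_{d+i}$, $i\le d$, have as determinant the diagonal element of $\wedge^d(\Phi_+\Phi_-)$ on $\xi(Z_0)$. Outside an exponentially small probability its modulus exceeds $e^{2N(\Gamma_d-\delta)}$. By submultiplicativity and Cram\'er's bound, we may also assume $\|\wedge^j\Phi_\pm\|\le e^{N(\Gamma_j+\delta)}$ for $j=d-1,d$.

The symplectic products of $Y_0$ with these vectors are components of $Y_{\mp N}$. Cramer's rule then gives
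\be
|Y_0|\le Ce^{-(\gamma-4\delta)N}\max_\pm|Y_{\pm N}|.
\ee
Fix a rational $\mu>0$. Call $n$ \emph{bad} if some solution has
\be
|Y_n|^2>e^{-2\mu N}(|Y_{n-N}|^2+|Y_{n+N}|^2).
\label{bad}
\ee
For $\mu<\gamma(\e)$ this has exponentially small probability.

\emph{All energies at once.} We follow Ref.~\cite{MS}, with a change that avoids uniformity in energy. Fix an integer $N_0$ and a compact interval disjoint from $\mathcal E$. Let $\mathcal K$ be the set of its energies for which $n$ is bad with probability at most $N^{-8}$ for all $N\ge N_0$. Countably many such sets cover all $\e\notin\mathcal E$ with $\gamma(\e)>\mu$.

For fixed $N$ there are finitely many configurations. So $\mathcal K$ may be replaced by a finite non-random subset showing the same patterns of badness. Badness is decided by the signs of finitely many rational functions of $\e$ of degree $O(N)$, so the bad energies of a point form $O(N)$ intervals.

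Suppose two points at distance at least $2N$ are bad at a common energy of the subset. Then the first element of the subset in some bad interval of one point is bad for the other. By independence, this has probability $O(N^{-7})$. Now sum over pairs in $[-N^2,N^2]$ and apply the Borel--Cantelli lemma. Almost surely, for large $N$ and all $\e\in\mathcal K$, the bad points in this range lie within $2N$ of each other.

Let $Y\ne0$ be a polynomially bounded solution with $\e\in\mathcal K$. The point maximizing $e^{-\mu|n|/2}|Y_n|$ is bad for all large $N$. So no point with $3N\le|n|\le N^2$ is bad. Choose $N=\lceil\sqrt{2|n|}\rceil$ and iterate the reverse of Eq.~\ref{bad} $\lfloor|n|/N\rfloor-3$ times. This gives $|Y_n|\le e^{-\mu|n|+O(\sqrt{|n|})}$.

The eliminated amplitudes are bounded linear functions of the neighboring $Y_n$. By Schnol's theorem, the spectral measures are carried by energies with polynomially bounded solutions. The finite set $\mathcal E$ carries no continuous spectrum, and the statement of Sec.~\ref{Phase} follows.

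\end{document}
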